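\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem*{assumption}{Assumption}
\newcommand{\ep}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cAe}{\mathcal{A}^{\sf e}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ovl}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title[Shape theorems for growth with memory]{Sharp averaging and almost sure shape theorems for a growth model with memory}
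\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the growth of star-shaped domains in $\R^n$ driven by a moving source, a model due to Dembo, Groisman, Huang and Sidoravicius. We remove the stopping time and one of the three assumptions from their averaging principle. Under regularity conditions met by their examples, the error in the uniform norm has exact order $\ep^{1/(2n)}\sqrt{\log(1/\ep)}$. This yields an almost sure shape theorem from a fixed initial domain. For positive definite bumps, suitably normalized, we also prove shape theorems for Brownian particles with no smoothing of the domain. The particle may be pushed back by a microscopic, direction-dependent distance, and the limit shape then solves a free boundary problem.
\end{abstract}

\maketitle

\section{Introduction}

In Laplacian growth, a domain advances according to harmonic measure seen from a source. When the source is a fixed interior point, as in internal DLA, the large scale behavior is well understood \cite{LBG,LP}. Much less is known when the source remembers where the domain last grew. Dembo, Groisman, Huang and Sidoravicius \cite{DGHS} introduced a continuum model of this kind, motivated by once-reinforced and origin-excited random walks. A star-shaped domain receives small bumps. A hitting rule $F$ draws the location of each bump from the current source, and a transport rule $H$ then relocates the source.

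The main result of \cite{DGHS} is an averaging principle: as the volume $\ep$ of a bump tends to zero, the boundary follows an ODE. The convergence is in $L^2$, has no rate, and holds until the hitting density first becomes small. The initial domain must be macroscopic, and \cite[Problem 3.2]{DGHS} asks for a shape theorem without this restriction. In the main example of that paper, Brownian motion runs in a smoothed copy of the domain and is pushed back by a macroscopic distance. Section 4 there points to a push of microscopic length as the more faithful rule.

Later work has treated related models. Dembo and Yang \cite{DY1,DY2} obtain a local in time scaling limit, and fluctuations, for domains that need not be star-shaped. Their growth is driven by reflected Brownian motion, with bumps of macroscopic width. Bou-Rabee, Nguyen, Peres and Singh \cite{BNPS} prove Kozma's shape conjecture for the centrally excited walk on the lattice, and cover drifts opposite to a subgradient of a norm. Small-particle stability of the disk in regularized planar aggregation is proved in \cite{NST}. To our knowledge the theorems of \cite{DGHS} themselves have not been strengthened.

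We sharpen the averaging principle in Theorem \ref{thm1}, and deduce in Theorem \ref{thm2} a shape theorem of the kind asked for in \cite{DGHS}. Theorem \ref{thm3} applies it to the smoothed Brownian rule. In Theorem \ref{thm4} a different method removes the smoothing and allows microscopic pushes.

Fix $n\ge2$. Let $\bS$ be the unit sphere of $\R^n$ and $\omega_n$ its area. Integrals, densities and norms on $\bS$ refer to the uniform \emph{probability} measure $d\theta$, so our densities are $\omega_n$ times those of \cite{DGHS}. A function $r$ in the set $C_+$ of positive continuous functions on $\bS$ encloses the domain $D_r=\{\rho\theta:0\le\rho<r(\theta)\}$, of volume $Leb(r)=\omega_n\|r\|_n^n/n$. Its \emph{shape} is $r^\circ:=r/Leb(r)^{1/n}$. The convolution $(f\star g)(z):=\int f(\theta)g(z\cdot\theta)d\theta$ multiplies spherical harmonics of degree $\ell$ by a number $\wh g(\ell)$. The bumps are continuous functions $g_\eta:[-1,1]\to\R_+$, $\eta\in(0,1]$, such that for some $\Lambda<\infty$,
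\[
1\star g_\eta=1,\qquad g_\eta\le\Lambda\eta^{1-n},\qquad g_\eta(z\cdot\theta)=0\ \text{ if }|z-\theta|>2\eta .
\]

The rule $F$ assigns a continuous probability density $F(r,x,\cdot)$ on $\bS$ to each pair in a set $\mathcal D(F)\subset C_+\times\R^n$. The rule $H$ maps $C_+\times\bS$ to $\R^n$, with $(r',H(r,\xi))\in\mathcal D(F)$ for $r'\ge r$ and a.e.\ $\xi$. Put
\[
y_{r,x}:=\omega_n\int r(\theta)^{n-1}F(r,x,\theta)d\theta,\qquad b(r,x):=\frac{F(r,x,\cdot)}{y_{r,x}} .
\]
The Markov process $(R^\ep_t,x^\ep_t)$ jumps at rate $1/\ep$. From $(r,x)$ it draws $\xi$ with density $F(r,x,\cdot)$ and moves to $(r',H(r,\xi))$, where
\begin{equation}\label{dyn}
r'(\theta)=r(\theta)+\ep^{1/n}\eta^{n-1}g_\eta(\xi\cdot\theta),\qquad \eta=1\wedge\ep^{1/n}y_{r,x}^{-1/(n-1)} .
\end{equation}
The truncation of $\eta$ at $1$ only serves to define the process on very small domains. When $\eta<1$, the bump is $\ep g_\eta/y_{r,x}$, as in \cite{DGHS}. Let $\mathsf P_r$ be the transition kernel of the source when the domain is frozen at $r$, and $(x^r_t)$ the corresponding process with jump rate one. Given its invariant law $\nu_r$, the averaged equation is
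\begin{equation}\label{ode}
\frac{d}{dt}r_t=\ovl b(r_t),\qquad \ovl b(r):=\int b(r,x)\,d\nu_r(x).
\end{equation}

For $a\in(0,1)$ let $\cA_p(a):=\{r\in C_+: r\ge a,\ \|r\|_p\le1/a\}$. Let $\cAe_p(a)$ consist of the $(r,x)\in\mathcal D(F)$ with $r\in\cA_p(a)$ and $x=H(r',\xi)$ for some $\xi$ and some $r'\le r$ in $\cA_p(a)$. After its first jump the process is always in such a set. The next two assumptions are those of \cite{DGHS}.

\begin{assumption}[L]
For each $a$, the rule $F$ is bounded on $\cAe_2(a)\times\bS$, and on $\cAe_\infty(a)$ we have, for some $C=C(a)$,
\begin{align}
\|F(r,x,\cdot)-F(r',x',\cdot)\|_p&\le C(\|r-r'\|_p+|x-x'|),\qquad p=2,\label{lipF}\\
|H(r,z)-H(r',z')|&\le C(\|r-r'\|_2+|z-z'|),\label{lipH}\\
\|\ovl b(r)-\ovl b(r')\|_p&\le C\|r-r'\|_p,\qquad p=2,\infty.\label{lipb}
\end{align}
\end{assumption}

\begin{assumption}[E]
Each $\mathsf P_r$ has a unique invariant law $\nu_r$, and for each $a$,
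\[
\lim_{t\to\infty}\ \sup_{(r,x)\in\cAe_\infty(a)}\E_x\Big\|\frac1t\int_0^tb(r,x^r_s)ds-\ovl b(r)\Big\|_2^2=0 .
\]
\end{assumption}

We use three consequences from \cite[Propositions 1.6 and 1.7]{DGHS}, whose numbering we take from the arXiv version. The map $b$ satisfies \eqref{lipF} for each $p\in\{2,\infty\}$ for which $F$ does. Equation \eqref{ode} has a unique global solution in $C_+$. This solution has $Leb(r_t)=Leb(r_0)+t$.

For the rate we need more regularity.

\begin{assumption}[R]
On each $\cAe_\infty(a)$, the bound \eqref{lipF} also holds for $p=\infty$, the densities $F(r,x,\cdot)$ are uniformly Lipschitz, and $\mathsf P_r^{n_0}(x,\cdot)\ge\delta\,\mathsf m_r$ for some $n_0(a)$, $\delta(a)>0$ and probability measures $\mathsf m_r$. Further, $\theta\mapsto g_\eta(z\cdot\theta)$ has Lipschitz constant at most $\Lambda\eta^{-\Lambda}$.
\end{assumption}

The conditions on $F$ and $H$ in (R) are the ones by which \cite{DGHS} verifies its assumptions, and they hold for both families of rules in its Theorem 1.10. The condition on $g_\eta$ holds for rescalings of any fixed Lipschitz profile.

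\begin{thm}[Averaging principle]\label{thm1}
Assume {\rm(L)} and {\rm(E)}. Fix $T>0$ and $a\in(0,1)$, and start the process at $(r_0,x_0)\in\cAe_\infty(a)$.\\
(a) For every $p<\infty$, as $\ep\to0$,
\[
\sup_{t\le T}\|R^\ep_t-r_t\|_p\to0\quad\text{in probability}.
\]
(b) Assume also {\rm(R)}, and put $d_\ep:=\ep^{1/(2n)}\sqrt{\log(1/\ep)}$. For each $q>0$ there are $c,C,\ep_0>0$, not depending on $(r_0,x_0)$, such that
\begin{align}
\P\Big(\sup_{t\le T}\|R^\ep_t-r_t\|_\infty>Cd_\ep\Big)&\le\ep^q\qquad\text{for all }\ep<\ep_0,\label{upper}\\
\lim_{\ep\to0}\P\Big(\sup_{t\le T}\|R^\ep_t-r_t\|_\infty<c\,d_\ep\Big)&=0.\label{lower}
\end{align}
\end{thm}

\begin{rmk}
Theorem 1.4 of \cite{DGHS} is part (a) for $p=2$, under a third Assumption (C), and with the process stopped when $\min_\theta F$ falls below a threshold. By \eqref{lower}, the rate in \eqref{upper} is optimal for every model to which it applies.
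\end{rmk}

For long times we write $R_t:=R^1_t$ and require scale invariance.

\begin{assumption}[I]
For every $c>0$, the set $\mathcal D(F)$ is invariant under multiplication by $c$, with $F(cr,cx,\cdot)=F(r,x,\cdot)$ and $H(cr,\cdot)=cH(r,\cdot)$.
\end{assumption}

\begin{defn}
A shape $\psi$ is \emph{attractive} if $\|r_t^\circ-\psi\|_2\to0$ for every $r_0\in C_+$. It is \emph{stable} if $\sup_t\|r_t^\circ-\psi\|_2\to0$ as $\|r_0^\circ-\psi\|_\infty\to0$. A \emph{basin} of $\psi$ is a set $\cC$ of shapes, contained in some $\cA_\infty(a)$, that includes all shapes uniformly close to $\psi$ and satisfies $\sup_{r_0\in\cC}\|r^\circ_t-\psi\|_\infty\to0$.
\end{defn}

\begin{thm}[Shape theorem]\label{thm2}
Assume {\rm(L)}, {\rm(E)}, {\rm(R)} and {\rm(I)}.\\
(a) Let $\cC\subset\cA_\infty(a)$ be a basin of $\psi$. Almost surely on the event that $R_t^\circ\in\cC$ along a sequence of times with $Leb(R_t)\to\infty$,
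\begin{equation}\label{shape}
\lim_{t\to\infty}\|t^{-1/n}R_t-\psi\|_\infty=0 .
\end{equation}
From the initial state $N^{1/n}(r_0,x_0)$, with $(r_0,x_0)\in\cAe_\infty(a)$ and $r_0\in\cC$, the event \eqref{shape} has probability at least $1-C/N$.\\
(b) Suppose that $0<c_0\le F\le C_0<\infty$ on $\bigcup_a\cAe_\infty(a)\times\bS$, and that $\psi$ is attractive and stable. Then \eqref{shape} holds almost surely, from every initial state.
\end{thm}

\begin{rmk}
By \eqref{shape}, $N^{-1/n}R_{sN}\to s^{1/n}\psi$ uniformly in $s\in[0,T]$. This is averaging from the initial datum $r_0=0$, as sought in \cite[Problem 3.2]{DGHS}. Mere invariance of $\psi$ cannot suffice. For example, take $H\equiv0$ and $F(r,x,\theta)=1+v_r\cdot\theta$, where $v_r$ is the projection of $n\int r(\theta)\theta\,d\theta/\|r\|_1$ onto the ball of radius $1/2$. The assumptions hold, and all the shapes $(1+v\cdot\theta)^\circ$ with $|v|\le1/2$ are invariant.
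\end{rmk}

The main example of \cite{DGHS} is the \emph{smoothed Brownian rule}. Fix $\gamma\in[0,1)$ and a non-negative $g\in C^3([-1,1])$ with $1\star g=1$, and put $\wt r:=r\star g$. Then $F(r,x,\cdot)$ is the density of the direction in which Brownian motion from $x$ exits $D_{\wt r}$, and $H(r,\xi)=\gamma\wt r(\xi)\xi$. The ball is known to be invariant for this rule.

\begin{thm}\label{thm3}
Consider the smoothed Brownian rule, with bumps as in {\rm(R)}.\\
(a) Put $\mu_\ell:=1+\ell\,\wh g(\ell)+(n-1)\gamma^{2\ell}$. If $\mu_\ell>0$ for all $\ell\ge1$, the centered ball has a basin, so Theorem \ref{thm2}(a) applies. If some $\mu_\ell<0$, the ball is linearly unstable for the evolution of $r_t^\circ$.\\
(b) There is $\delta_n>0$ such that if $\|g-1\|_{C^3}\le\delta_n$, then for every $\gamma\in[0,1)$ and every initial state, \eqref{shape} holds almost surely with $\psi$ the centered ball.
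\end{thm}

Finally we remove the smoothing, so that $\xi$ is the direction in which Brownian motion from $x$ exits $D_r$ itself. Assumption (L) is then unavailable, and the law of $\xi$ need not have a density. The bump now plays the role of $g$, and Theorem \ref{thm3}(a) suggests the following condition.

\begin{assumption}[P]
For each $\ell$, the function $\eta\mapsto\wh g_\eta(\ell)$ is non-negative and non-increasing.
\end{assumption}

For $n=2$ one may take $g_\eta$ proportional to $(1-d/\eta)_+^2$, with $d$ the arc length. Indeed, then $\wh g_\eta(\ell)=6(u-\sin u)/u^3$ at $u=\ell\eta$. For any $n$ one may take the convolution of all the $h_i\star h_i$ with $2^{-i}\le\eta$, where $h_i$ is the uniform density on a cap of radius $2^{-i-1}$.

When the source moves, we normalize the bump differently, replacing \eqref{dyn} at $\ep=1$ by
\begin{equation}\label{dyn2}
r'(\theta)=r(\theta)+\frac{g_\eta(\xi\cdot\theta)}{\omega_nr(\xi)^{n-1}},\qquad \eta=\min\Big\{1,\ \frac1{\min r},\ \|r\|_1^{-1/(2n)}\Big\}.
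\end{equation}
Thus $y_{r,x}$ is replaced by the variable whose mean it is, and the width depends on the domain alone. On large non-degenerate domains both bumps have height and width of order one.

\begin{thm}\label{thm4}
Assume {\rm(P)}, let the particle be a Brownian motion in the unsmoothed domain, and take any $R_0\in C_+$ and $x_0\in D_{R_0}$. Then
\[
\lim_{t\to\infty}\|t^{-1/n}R_t-\psi\|_2=0\qquad\text{almost surely}
\]
in each of the following cases.\\
(a) The update is \eqref{dyn}, $H\equiv0$, and $\psi$ is the centered ball of unit volume.\\
(b) The update is \eqref{dyn2}, $H(r,\xi)=\gamma r(\xi)\xi$ with $\gamma\in[0,1)$, and $\psi$ is the same ball.\\
(c) The update is \eqref{dyn2} and $H(r,\xi)=(r(\xi)-\alpha(\xi))\xi$, where $\alpha\in C_+$ is Lipschitz and $\max\alpha<\min R_0$. Here $\psi\in C_+$ is the unique shape such that Brownian motion from the origin exits $D_\psi$ in a direction with density proportional to $\alpha\psi^{n-1}$.
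\end{thm}

Part (c) treats the microscopic push proposed in \cite{DGHS}. Constant $\alpha$ gives the ball, and every smooth $\psi\in C_+$ is the limit for a suitable $\alpha$. For non-constant $\alpha$ the field $\alpha(x/|x|)x/|x|$ is not a gradient, in contrast to the drifts of \cite{BNPS}.

\begin{problem}
We do not prove parts (b) and (c) for the original update \eqref{dyn}. There the width fluctuates with the source, and Lemma \ref{energy} no longer applies. Uniform convergence in Theorem \ref{thm4} also remains open, as does global convergence for general $g$ in Theorem \ref{thm3}(a).
\end{problem}

Sections \ref{sec:avg} and \ref{sec:shape} prove Theorems \ref{thm1} and \ref{thm2}. Section \ref{sec:app} treats the Brownian rules, and the appendix constructs the shape in Theorem \ref{thm4}(c). We use two standard facts about a martingale $M$ with $M_0=0$ and bracket $\langle M\rangle$. If its increments are at most $h$ in absolute value and $\langle M\rangle\le v$, then by Freedman's inequality \cite{Fr},
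\begin{equation}\label{freedman}
\P\big(\max_k|M_k|\ge z\big)\le2\exp\big(-z^2/(2v+2hz)\big).
\end{equation}
If its conditional variances are finite, then almost surely, for every $p>1/2$,
\begin{equation}\label{slln}
M_k=O(1+\langle M\rangle_k^p).
\end{equation}

\section{Proof of Theorem \ref{thm1}}\label{sec:avg}

Like \cite{DGHS}, we follow Khasminskii \cite{Kh} in freezing the domain over short blocks. We couple the two particles maximally rather than in Wasserstein distance, which avoids any lower bound on $F$. Constants depend only on $a,T,q$ and the model, and $\ep$ is small.

Let $(R_k,x_k)$ be the state after $k$ jumps, and let $\P_k,\E_k$ denote conditioning on the first $k$ jumps. Put $N:=\lceil2T/\ep\rceil$. For $t\le3T$ we have $\|r_t\|_2\le\|r_t\|_n\le C$, so $\ovl b(r_t)\le C$ by (L). Outside an event of probability $e^{-c\ep^{-1/3}}$, the number of jumps by time $t$ is within $\ep^{-2/3}$ of $t/\ep$ for all $t\le T$. It therefore suffices to study
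\[
e_k:=R_k-r_{k\ep},\qquad k\le N,
\]
at the cost of an error $C\ep^{1/3}=o(d_\ep)$. Write $\Delta_k:=R_{k+1}-R_k$ and $b_k:=b(R_k,x_k)$, and let $\eta_k$ be the width of $\Delta_k$. Since $R_k\ge a$,
\begin{equation}\label{step}
\eta_k\le C\ep^{1/n},\quad 0\le\Delta_k\le\Lambda\ep^{1/n},\quad\|\Delta_k\|_1\le C\ep,\quad\E_k\Delta_k=\ep\,b_k\star g_{\eta_k}.
\end{equation}

The first lemma is the argument of \cite[Proposition 1.6(e)]{DGHS}.

\begin{lem}\label{supbd}
Let $\kappa:=N\wedge\min\{k:\|e_k\|_2>1\}$. There is a constant $C_1$ such that $\P(\|R_\kappa\|_\infty>C_1)\le e^{-c\ep^{-1/n}}$.
\end{lem}

\begin{proof}
For $k<\kappa$ the state lies in a fixed $\cAe_2(a')$, so $F(R_k,x_k,\cdot)\le C$. By \eqref{step}, the support of $\Delta_k$ meets a given cap of radius $\ep^{1/n}$ with conditional probability at most $C\ep^{(n-1)/n}$. By the binomial tail bound, at most $C\ep^{-1/n}$ bumps meet this cap before time $\kappa$, except with probability $e^{-c\ep^{-1/n}}$. Each has height at most $\Lambda\ep^{1/n}$. Now cover $\bS$ by $C/\ep$ such caps.
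\end{proof}

Let $\tau:=\kappa\wedge\min\{k:\|R_k\|_\infty>C_1\}$. If $\|R_\kappa\|_\infty\le C_1$ and $\|e_\tau\|_2\le1$, then $\tau=N$. If $k<\tau$ and $L\le\ep^{-1/n}$, the states at times $k,\ldots,k+L$ all lie in a fixed set $\cAe_\infty(a')$, on which $b$ and $x$ are bounded.

\begin{lem}\label{couple}
Condition on the first $k$ jumps, with $k<\tau$, and let $L\le\ep^{-1/n}$. The process can be coupled with the chain $(\wh x_i)$ of kernel $\mathsf P_{R_k}$ started at $x_k$ so that, with probability at least $1-CL^2\ep^{1/n}$,
\[
|x_{k+i}-\wh x_i|\le CL\ep^{1/n}\qquad\text{for all }i\le L.
\]
\end{lem}

\begin{proof}
We have $\|R_{k+i}-R_k\|_\infty\le\Lambda L\ep^{1/n}$. While the two chains have drawn the same directions, the stated bound holds by \eqref{lipH}. By \eqref{lipF}, the laws of their next directions are then within $CL\ep^{1/n}$ in total variation. Use a maximal coupling at each step.
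\end{proof}

For $K\le\tau$ we decompose
\begin{equation}\label{decomp}
e_K=M_K+B_K+A_K+\Big[\ep\sum_{k<K}\ovl b(R_k)-\int_0^{K\ep}\ovl b(r_s)ds\Big],
\end{equation}
where
\begin{gather*}
M_K:=\sum_{k<K}(\Delta_k-\E_k\Delta_k),\qquad B_K:=\ep\sum_{k<K}(b_k\star g_{\eta_k}-b_k),\\
A_K:=\ep\sum_{k<K}(b_k-\ovl b(R_k)).
\end{gather*}
By \eqref{lipb}, for $p=2,\infty$ the bracketed term has $L^p$ norm at most $C\ep+C\ep\sum_{k<K}\|e_k\|_p$.

\begin{proof}[Proof of part (a)]
By \eqref{step}, $\|\Delta_k\|_2^2\le C\ep^{1+1/n}$. Doob's inequality then gives $\E\max_{K\le\tau}\|M_K\|_2^2\le C\ep^{1/n}$.

Next consider $A_K$. The holding times of $x^r_t$ are standard exponentials independent of the embedded chain $(\wh x_i)$. Hence the expected $L^2$ distance between $\int_0^Lb(r,x^r_s)ds$ and $\sum_{i<L}b(r,\wh x_i)$ is at most $C\sqrt L$. So (E) gives
\[
\chi(L):=\sup_{(r,x)\in\cAe_\infty(a')}\E_x\Big\|\frac1L\sum_{i<L}b(r,\wh x_i)-\ovl b(r)\Big\|_2\longrightarrow0 .
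\]
Cut the sum defining $A_K$ into blocks of fixed length $L$. Apply Lemma \ref{couple}, and the Lipschitz bounds on $b$ and $\ovl b$, to each block that starts before $\tau$. This gives
\[
\E\max_{K\le\tau}\|A_K\|_2\le C\big(\chi(L)+L^2\ep^{1/n}+L\ep\big).
\]

For $B_K$ we use compactness. Fix $\delta>0$. In the metric $\|r-r'\|_2+|x-x'|$, the set $\{(r_t,x):t\le3T,\ |x|\le C\}$ has a finite $\delta$-net. For each of its points choose $z_i\in\cAe_\infty(a')$ that is nearest to it up to an error $\delta$, and put $f_i:=b(z_i)$. For $k<\tau$, the state $(R_k,x_k)$ is within $\|e_k\|_2+\delta$ of the net, hence within $2\|e_k\|_2+3\delta$ of some $z_i$. Convolution with $g_\eta$ contracts $L^2$, so
\[
\|b_k\star g_{\eta_k}-b_k\|_2\le C(\|e_k\|_2+\delta)+\max_i\|f_i\star g_{\eta_k}-f_i\|_\infty .
\]
The last term tends to zero with $\ep$, uniformly in $k$, as the finitely many $f_i$ are continuous.

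Gronwall's inequality in \eqref{decomp} now gives
\[
\limsup_{\ep\to0}\E\max_{K\le\tau}\|e_K\|_2\le C(\delta+\chi(L)),
\]
with $C$ independent of $\delta$ and $L$. So the left side is zero. By Lemma \ref{supbd}, $\tau=N$ and $\|R_N\|_\infty\le C_1$ with probability tending to one. Interpolation between $L^2$ and $L^\infty$ gives the claim for every finite $p$.
\end{proof}

\begin{proof}[Proof of \eqref{upper}]
For $k<\tau$ we have $\eta_k\ge c\ep^{1/n}$. By (R), all the functions of $\theta$ below thus have Lipschitz constant at most $\ep^{-C}$. To bound their uniform norms it is enough to take a union bound over a net of $\ep^{-C'}$ points.

For each $\theta$ and $k<\tau$,
\begin{equation}\label{var}
\E_k\Delta_k(\theta)^2\le\Lambda\ep^{1/n}\,\E_k\Delta_k(\theta)\le C\ep^{1+1/n}.
\end{equation}
So \eqref{freedman} gives $\max_{K\le\tau}\|M_K\|_\infty\le Cd_\ep$, outside an event of probability $\ep^{q+1}$. The $b_k$ are uniformly Lipschitz in $\theta$, so $\|B_K\|_\infty\le C\ep^{1/n}$.

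The minorization in (R) puts $\mathsf P_r^L(x,\cdot)$ within $Ce^{-cL}$ of $\nu_r$ in total variation. Take $L$ of order $\log(1/\ep)$ making this at most $\ep$, and set
\[
U_k:=\mathbf 1_{\{k<\tau\}}\big(b_{k+L}-\ovl b(R_k)\big).
\]
By Lemma \ref{couple} and the Lipschitz bound on $b$ for $p=\infty$, we have $\|\E_kU_k\|_\infty\le CL^2\ep^{1/n}$. Along each residue class modulo $L$, the $U_k-\E_kU_k$ are bounded martingale differences. By \eqref{freedman}, outside an event of probability $\ep^{q+1}$ all their partial sums have uniform norm at most $C\sqrt{N\log(1/\ep)}$. Since $A_K=\ep\sum_{k<K}U_k+O(L\ep)$ and $n\ge2$, we then have
\begin{equation}\label{AB}
\max_{K\le\tau}\big(\|A_K\|_\infty+\|B_K\|_\infty\big)\le C\ep^{1/n}\log^2(1/\ep)=o(d_\ep).
\end{equation}
Gronwall's inequality gives $\max_{K\le\tau}\|e_K\|_\infty\le Cd_\ep$, and Lemma \ref{supbd} allows us to take $\tau=N$.
\end{proof}

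\begin{proof}[Proof of \eqref{lower}]
Let $K:=\lfloor T/(2\ep)\rfloor$, and set $\Delta_k:=0$ for $k\ge\tau$. By \eqref{decomp} and \eqref{AB}, with probability tending to one,
\[
\|M_K\|_\infty\le C\max_{k\le K}\|e_k\|_\infty+o(d_\ep).
\]
So it suffices to bound $\|M_K\|_\infty$ from below.

The function $r_{K\ep}-r_0$ is $C$-Lipschitz with integral at least $c$. It therefore exceeds $c$ on some cap of radius $c$, after decreasing $c$. Choose in this cap points $\theta_1,\ldots,\theta_J$, with $J\ge c\ep^{-(n-1)/n}$, so far apart that each $\Delta_k$ is positive at no more than one of them. As $\P_k(\Delta_k(\theta)>0)\le C\ep^{(n-1)/n}$, Cauchy--Schwarz gives
\begin{equation}\label{rare}
(\E_k\Delta_k(\theta))^2\le C\ep^{(n-1)/n}\,\E_k\Delta_k(\theta)^2 .
\end{equation}
By the proof of \eqref{upper}, with probability tending to one,
\[
\sum_{k<K}\E_k\Delta_k(\theta_i)=(R_K-r_0-M_K)(\theta_i)\ge c/2\qquad\text{for all }i.
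\]
Then \eqref{rare} and Cauchy--Schwarz in $k$ yield
\begin{equation}\label{varlow}
\sum_{k<K}\E_k\Delta_k(\theta_i)^2\ge c\,\ep^{1/n}\qquad\text{for all }i.
\end{equation}

Put $s:=c_1\ep^{-1/n}d_\ep$ with $c_1>0$ small, so that $s\|\Delta_k\|_\infty\to0$. Consider the variables of mean one
\[
Z_i:=\prod_{k<K}\frac{e^{s\Delta_k(\theta_i)}}{\E_ke^{s\Delta_k(\theta_i)}} .
\]
By \eqref{var}, $\E Z_i^2\le\exp(Cs^2\ep^{1/n})=\ep^{-Cc_1^2}$. If $X,Y\ge0$ and $XY=0$, then $\E[(1+X)(1+Y)]\le\E[1+X]\,\E[1+Y]$. Applied at each step, this gives $\E Z_iZ_{i'}\le1$ for $i\ne i'$. So for small $c_1$ the variance of $J^{-1}\sum_iZ_i$ tends to zero, and with probability tending to one some $Z_i$ is at least $1/2$.

By Taylor expansion and \eqref{rare},
\[
\log\E_ke^{s\Delta_k}\ge s\,\E_k\Delta_k+\tfrac14s^2\,\E_k\Delta_k^2 .
\]
Thus $Z_i\ge1/2$ and \eqref{varlow} imply $sM_K(\theta_i)\ge cs^2\ep^{1/n}-\log2$, which gives $M_K(\theta_i)\ge c\,d_\ep$.
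\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec:shape}

Under (I), the process $N^{-1/n}(R_{sN},x^1_{sN})_{s\ge0}$ is a copy of the process with $\ep=1/N$, and $\ovl b(cr)=c^{1-n}\ovl b(r)$; see \cite[Lemma 3.1 and proof of Proposition 3.3]{DGHS}. We iterate \eqref{upper} over geometric scales, as in the ODE method of stochastic approximation \cite{Be}.

\begin{proof}[Proof of part (a)]
Fix $\iota>0$ so small that $\cC$ contains all shapes within $\iota$ of $\psi$. Choose $T\ge3$ such that $\|r_t^\circ-\psi\|_\infty\le\iota/2$ for $t\ge T$ and $r_0\in\cC$. Put $T':=T+2T(1+T)$.

Let $t_0$ be the first time at which $R_t^\circ\in\cC$ and $Leb(R_t)\ge N$, with $N$ large. On $\{t_0<\infty\}$ define
\[
N_i:=Leb(R_{t_i}),\qquad t_{i+1}:=t_i+TN_i .
\]
Suppose that $R^\circ_{t_i}\in\cC$ and $N_i\ge N$. The last bump had height at most $\Lambda$, so the state at time $t_i$, divided by $N_i^{1/n}$, lies in $\cAe_\infty(a/2)$. Let $(r_s)$ solve \eqref{ode} from $R^\circ_{t_i}$. By \eqref{upper}, with conditional probability at least $1-1/N_i$,
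\[
\sup_{s\le T'}\|N_i^{-1/n}R_{t_i+sN_i}-r_s\|_\infty\le Cd_{1/N_i}.
\]
On this event $Leb(R_{t_i+sN_i})=N_i(1+s+O(d_{1/N_i}))$ for $s\le T'$. Hence $2N_i\le N_{i+1}\le2(1+T)N_i$ and $t_{i+2}\le t_i+T'N_i$. It follows that $\|R_t^\circ-\psi\|_\infty\le\iota$ on $[t_{i+1},t_{i+2}]$, and in particular $R^\circ_{t_{i+1}}\in\cC$.

By induction, given $t_0<\infty$ all these events occur with probability at least $1-2/N$. In that case $Leb(R_t)/t\to1$ and $\limsup_t\|R_t^\circ-\psi\|_\infty\le\iota$. Letting $N\to\infty$ and then $\iota\to0$ proves the first claim. The second follows from the first, by using the same bound with $t_0=0$ and one fixed $\iota$.
\end{proof}

\begin{proof}[Proof of part (b)]
Let $\cB:=\{r\in C_+:c_0/2\le r/\|r\|_1\le2C_0\}$ and let $\cC$ be the set of shapes in $\cB$. We first show that $\cC$ is a basin.

The function $\ovl b(r)/\|\ovl b(r)\|_1$ is a mixture of the densities $F(r,x,\cdot)$. So it takes values in $[c_0,C_0]$. By (R) and (I), its Lipschitz constant is at most some $C_2$ for all $r\in\cB$. Thus $\ovl b$ maps $\cB$ into the convex cone
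\[
\cK:=\{r:\ c_0\le r/\|r\|_1\le C_0,\ \ \mathrm{Lip}(r)\le C_2\|r\|_1\}.
\]
Hence $\cB$ and $\cK$ are forward invariant, and $r_t-r_0\in\cK$ for $r_0\in\cB$ and $t>0$. The set $\cK_1$ of shapes in $\cK$ is compact, and the $L^2$ and uniform topologies agree on it. It contains $\psi$, by attractivity. So $\cC$ contains all shapes near $\psi$.

The maps $\Phi_s(r_0):=r^\circ_{e^s-1}$ form a semigroup on $\cC$. Each is Lipschitz in the uniform norm by \eqref{lipb}, and $\Phi_s(\cC)$ lies within $Ce^{-s/n}$ of $\cK_1$. Every orbit in $\cK_1$ enters any given open neighborhood of $\psi$. By compactness it does so before a common time. Stability then gives $\Phi_s\to\psi$ uniformly on $\cK_1$. Writing $\Phi_{S+s}=\Phi_S\circ\Phi_s$, and taking first $S$ and then $s$ large, extends this to $\cC$. So $\cC$ is a basin.

It remains to show that the process visits $\cB$ at arbitrarily large volumes. We use the notation $R_k,\Delta_k,M_k$ of Section \ref{sec:avg}, with $\ep=1$, after discarding the first jump. For a large integer $s$, let $\sigma$ be the first $k$ with $\|R_k\|_1\ge s$ or $\|R_k\|_\infty\ge s^2$. For $k<\sigma$ we have $\eta_k\ge cs^{-2}$ and $\|\Delta_k\|_1=\eta_k^{n-1}$, so $\sigma\le Cs^{2n}$. Also
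\[
c_0\|\Delta_k\|_1\le\E_k\Delta_k\le C_0\|\Delta_k\|_1,\qquad\Delta_k\le\Lambda .
\]
So each $M_\cdot(\theta)$ has bracket at most $Cs$ at time $\sigma$. By \eqref{freedman} and a net of $s^C$ points,
\[
\P(\|M_\sigma\|_\infty>s^{2/3})\le s^Ce^{-cs^{1/3}}.
\]
By Borel--Cantelli, almost surely for all large $s$,
\[
c_0\|R_\sigma\|_1-2s^{2/3}\le R_\sigma\le C_0\|R_\sigma\|_1+2s^{2/3}.
\]
Since $\|R_\sigma\|_1\le s+1$, this forces $\|R_\sigma\|_\infty<s^2$. Hence $\|R_\sigma\|_1\ge s$ and $R_\sigma\in\cB$, and part (a) applies.
\end{proof}

\section{Applications: Proofs of Theorems \ref{thm3} and \ref{thm4}}\label{sec:app}

\subsection{The smoothed rule}
We use the following results of \cite[Section 4.1]{DGHS}. The rule satisfies (L), (E), (I) and the conditions on $F,H$ in (R). Consider a set of pairs $(\wt r,x)$ on which $\wt r$ is bounded in $C^3$ and bounded below, and $x$ stays away from $\partial D_{\wt r}$. On such a set $F$ is bounded above and away from zero, and it is a Lipschitz function of $(\wt r,x)\in C^3\times\R^n$ with values in $C^1(\bS)$. Finally, $\nu_r$ is the law of $\gamma\wt r(\xi)\xi$ when $\xi$ has density $f:=F(r,0,\cdot)$, and
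\begin{equation}\label{stat}
\int F(r,x,\cdot)\,d\nu_r(x)=f .
\end{equation}
Put $\rho:=\|r_t\|_n$. The volume identity reads $\omega_n\rho^{n-1}\,d\rho/dt=1$.

\begin{proof}[Proof of Theorem \ref{thm3}(a)]
In the time $s=\log\rho$, the function $u=r_t/\rho$ solves
\begin{equation}\label{norm}
du/ds=\omega_n\ovl b(u)-u .
\end{equation}
Let $P$ and $\cN$ multiply harmonics of degree $\ell$ by $\gamma^\ell$ and $\ell$. So $P$ is the Poisson operator of the unit ball at radius $\gamma$, and $\cN$ is its Dirichlet-to-Neumann map.

Take $r=1+e$ with $\|e\|:=\|e\|_\infty$ small. At $x=\gamma\wt r(\xi)\xi$, the density $F(r,x,\cdot)$ is within $C\|e\|$ of the kernel of $P$ at $\xi$. Hence $y_{r,x}/\omega_n=1+(n-1)Pe(\xi)+O(\|e\|^2)$, and by \eqref{stat},
\[
\omega_n\ovl b(r)=f-(n-1)P^2e+O(\|e\|^2).
\]
For a spherical harmonic $Y$ of degree $\ell\ge1$, the mean value property gives $\int\wt r^{\,\ell}Yf\,d\theta=0$. Since $f=1+O(\|e\|)$, we get
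\[
\int(f-1+\cN\wt e\,)Y\,d\theta=O_Y(\|e\|^2).
\]
For $\ell=0$ this integral vanishes. The functions $(f-1+\cN\wt e\,)/\|e\|$ are bounded in $C^1$ and tend weakly to zero, so they tend to zero uniformly.

Thus the right side of \eqref{norm} is differentiable at $u=1$ in $C(\bS)$, with derivative
\[
e\mapsto-e-\cN(e\star g)-(n-1)P^2e .
\]
The last two terms are compact and act diagonally on spherical harmonics. So the spectrum consists of $-1$, $-n$ and the $-\mu_\ell$, $\ell\ge1$, and it can accumulate only at $-1$. If some $\mu_\ell<0$, there is a growing mode. If all $\mu_\ell>0$, linearized stability gives uniform exponential convergence to $1$ from a neighborhood of $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(b)]
Put $v:=r/\|r\|_1-1$. Then $\wt r/\|r\|_1-1=v\star(g-1)$ has $C^3$ norm at most $C\delta_n\|v\|_1\le2C\delta_n$. All sources lie in $\gamma\ovl{D_{\wt r}}$. So for small $\delta_n$ the bounds on $F$ required in Theorem \ref{thm2}(b) hold, and $\|f-1\|_\infty\le C\delta_n\|v\|_1$ with $C$ depending only on $n$.

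Let $z:=1-\|r\|_1/\|r\|_n$. Since $\|r\|_n\ge\|r\|_2$,
\[
z\ge1-(1+\|v\|_2^2)^{-1/2}\ge\|v\|_1^2/10 .
\]
As $f-1$ has mean zero, $\|f\|_n-1\le C\|f-1\|_\infty^2\le z/2$ for small $\delta_n$. Along a solution of \eqref{ode}, Jensen's inequality, \eqref{stat} and H\"older's inequality give
\[
\frac d{dt}\|r_t\|_1=\int\frac{d\nu_{r_t}(x)}{y_{r_t,x}}\ge\frac1{y_{r_t,0}}\ge\frac1{\omega_n\rho^{n-1}\|f\|_n}.
\]
Thus $d\|r_t\|_1/d\rho\ge2-\|f\|_n$, and
\[
\rho\,\frac{dz}{d\rho}=1-z-\frac{d\|r_t\|_1}{d\rho}\le-z+\|f\|_n-1\le-\frac z2 .
\]
So $z$ decreases to zero. The ball is therefore attractive and stable, and Theorem \ref{thm2}(b) applies.
\end{proof}

\subsection{An energy inequality}
We turn to Theorem \ref{thm4}. It suffices to consider the jump chain, with natural filtration $(\cF_k)$, and we may discard its first step. Let $\xi_k$ be the $k$-th direction and $\eta_k$ the width used at that step. Write
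\begin{gather*}
\rho_k:=R_{k-1}(\xi_k),\qquad G_k(\theta):=g_{\eta_k}(\xi_k\cdot\theta),\\
R_k=R_{k-1}+w_kG_k,\qquad m_k:=\|R_k\|_1=m_{k-1}+w_k .
\end{gather*}
Constants may now depend on $R_0$. In all three cases,
\begin{equation}\label{widths}
\eta_k\text{ is non-increasing},\qquad w_k\le C,\qquad w_k\|G_k\|_\infty\le Cm_{k-1}^{1/2}.
\end{equation}
For \eqref{dyn2} this is immediate. In case (a), $y_{r,0}$ increases with $r$ because $|x|^{n-1}$ is subharmonic.

The proof compares two bounds on the heights $\rho_k$. The next lemma shows that they must be large if $R_K$ is far from round. It is a version, for changing kernels, of the energy identity used for greedy point configurations \cite{LS}. Proposition \ref{heights} below shows that Brownian motion cannot exit that high.

\begin{lem}\label{energy}
For any finitely many real numbers $c_k$,
\[
\Big\|\sum_kc_kG_k\Big\|_2^2\le2\sum_{i<k}c_ic_kG_i(\xi_k)+\sum_kc_k^2G_k(\xi_k).
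\]
\end{lem}

\begin{proof}
Let $Y$ run through a real orthonormal basis of spherical harmonics, and put $p_k:=\wh g_{\eta_k}(\deg Y)$. By (P), $p_k\in[0,1]$ is non-decreasing in $k$. By Mercer's theorem, $G_k=\sum_Yp_kY(\xi_k)Y$ uniformly. With $z_k:=c_kY(\xi_k)$, Cauchy--Schwarz gives
\[
\Big(\sum_kp_kz_k\Big)^2=\Big(\int_0^1\sum_kz_k\mathbf 1_{\{p_k>s\}}ds\Big)^2\le\sum_{i,k}z_iz_k\,p_{i\wedge k}.
\]
Now sum over $Y$.
\end{proof}

Since $\sum_{i<k}w_iG_i(\xi_k)\le\rho_k$, the lemma and \eqref{widths} give, for any $I\subset\{1,\ldots,K\}$,
\begin{equation}\label{en1}
\Big(\sum_{k\in I}w_k\Big)^2\le\Big\|\sum_{k\in I}w_kG_k\Big\|_2^2\le2\sum_{k\in I}w_k\rho_k+Cm_K^{1/2}\sum_{k\in I}w_k .
\end{equation}
From now on, sums without a stated range are over $1\le k\le K$, and asymptotics are as $K\to\infty$.

\begin{lem}\label{apriori}
Under \eqref{dyn2}, for all large $K$, all $s>0$ and each fixed $\varphi\in C_+$,
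\begin{gather}
\|R_K\|_\infty+\sum w_k\|G_k\|_\infty\le Cm_K^n\le C'K\le C''m_K^{n^2},\label{ap1}\\
\sum w_k\mathbf 1_{\{\rho_k\le s\}}\le2s+Cm_K^{1/2},\label{ap2}\\
\|R_K\|_2^2+\sum w_k\rho_k\le Cm_K^{2-n}K,\label{ap3}\\
\int\varphi R_K^2\,d\theta\le2\sum w_k\varphi(\xi_k)\rho_k+o(m_K^{2-n}K).\label{ap4}
\end{gather}
\end{lem}

\begin{proof}
As $1/\eta_k\le Cm_k$, the first inequality in \eqref{ap1} holds. It implies $w_k\ge cm_K^{-n(n-1)}$ for $k\le K$, which gives the last one. So $m_K\to\infty$ and $\eta_K\to0$.

Taking $I=\{k\le K:\rho_k\le s\}$ in \eqref{en1} gives \eqref{ap2}. With $s=m_K/8$, we see that the steps with $\rho_k>m_K/8$ carry mass at least $m_K/2$. Since $K=\omega_n\sum w_k\rho_k^{n-1}$, the middle inequality in \eqref{ap1} follows. The bound $\rho_k\le m_K+m_K^{2-n}\rho_k^{n-1}$ and \eqref{en1} then give \eqref{ap3}.

Finally, fix $\iota>0$. Choose $k_0$ such that $\sqrt{\varphi(\theta)/\varphi(\theta')}\le1+\iota$ whenever $|\theta-\theta'|\le2\eta_{k_0}$. Apply Lemma \ref{energy} with $c_k=w_k\sqrt{\varphi(\xi_k)}$ for $k_0<k\le K$. This gives
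\[
(1+\iota)^{-2}\int\varphi\,(R_K-R_{k_0})^2d\theta\le2(1+\iota)\sum w_k\varphi(\xi_k)\rho_k+Cm_K^{3/2}.
\]
As $\iota$ is arbitrary, \eqref{ap4} follows from \eqref{ap3}.
\end{proof}

\subsection{Exit heights}
We treat cases (b) and (c) together. In case (b) put $j:=0$ and $\alpha\equiv\psi\equiv1$. In case (c) put $j:=1$, and let $\psi$ be any function in $C_+$ with the property stated there; one exists by Lemma \ref{exist}. We rescale $\psi$ so that in both cases
\[
\pi(d\theta):=\alpha\psi^{n-j}d\theta
\]
is the law of the exit direction from $D_\psi$, starting at the origin. Define
\[
\lambda_k:=\int\frac{R_k}\psi\,d\pi,\qquad u_k:=\frac{\rho_k}{\lambda_k\psi(\xi_k)},\qquad\beta_k:=\frac{\alpha(\xi_k)}{\rho_k^{\,j}} .
\]
The sequence $\lambda_k$ is increasing, has bounded increments, and is comparable to $m_k$.

\begin{ppn}\label{heights}
Almost surely, $K=O(\lambda_K^n)$ and
\[
\sum\beta_k\lambda_k(u_k-1)\le o(\lambda_K^{n+1-j}).
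\]
\end{ppn}

A radial push is a dilation, so the successive Brownian paths can be rescaled and joined into one. We compare this path with the dilates of $D_\psi$. This is a probabilistic counterpart of the comparison principle that makes the Hele-Shaw flow a contraction; see \cite{AK}.

\begin{proof}[Proof in case (b)]
Fix $L$ and take $k>L$. For $k-L<i\le k$, dilate the $i$-th Brownian path by $\gamma^{k-i}$. Given $\cF_{k-L}$, these pieces join, after a time change, into one stopped Brownian motion. It starts at distance $\gamma^L\rho_{k-L}$ from the origin, stays in $\ovl{D_{R_{k-1}}}$, and ends at $\rho_k\xi_k$. By \eqref{widths},
\[
R_{k-1}\le R^+:=R_{k-L}+C_Lm_{k-L}^{1/2}.
\]
If $\rho_k>s>\gamma^{L/2}\rho_{k-L}$, the path first meets the sphere of radius $s$ in a direction $\theta$ with $R^+(\theta)\ge s$. This direction has conditional density at most $1+\iota_L$, where $\iota_L\to0$ as $L\to\infty$. Integrating over $s$, we get for $p=1,2$,
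\begin{equation}\label{dom}
\E[\rho_k^p\,|\,\cF_{k-L}]\le(\gamma^{L/2}\rho_{k-L})^p+(1+\iota_L)\|R^+\|_p^p .
\end{equation}

Put $\Sigma:=\sum\rho_k+K\lambda_K$, which is at most $CK^2$ by \eqref{ap1}. The variables $\rho_k-\E[\rho_k|\cF_{k-L}]$ are martingale differences along each residue class modulo $L$. By \eqref{dom} and \eqref{ap1}, the brackets are at most
\[
C\|R_K\|_\infty\Sigma\le CK\Sigma\le C\Sigma^2/\lambda_K\le C\Sigma^{2-c}.
\]
By \eqref{slln} these martingales are $o(\Sigma)$. Hence
\[
(1-\gamma^{L/2})\sum\rho_k\le(1+\iota_L)\sum\lambda_k+o(\Sigma).
\]
Letting $L\to\infty$ gives $\sum(\rho_k-\lambda_k)\le o(K\lambda_K)$. In particular, at least half of the steps have $\rho_k\le4\lambda_K$. So $m_K\ge cK\lambda_K^{1-n}$, that is, $K=O(\lambda_K^n)$.
\end{proof}

\begin{proof}[Proof in case (c)]
Here $x_k=(1-\beta_k)\rho_k\xi_k$, with $\beta_k\le\max\alpha/\min R_0<1$ and $|x_k|\ge c$. We first record two deterministic bounds. Splitting the sum according to whether $\rho_k\ge\lambda_K/\iota$, we get for each $\iota>0$,
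\begin{equation}\label{beta1}
\lambda_K\sum\beta_k\le C\iota K+C_\iota\lambda_K^n .
\end{equation}
By \eqref{ap1}, this is $O(K)$. Splitting instead at $s=\lambda_K^{3/4}$, and using $\beta_k^2\le Cw_k\rho_k^{n-2}$ with \eqref{ap2}, we get
\begin{equation}\label{beta2}
\lambda_K\sum\beta_k^2\le C\lambda_K(Ks^{-2}+s^{n-1})=o(K).
\end{equation}

\emph{Step 1: a pathwise inequality.} Put $\Gamma_k:=\prod_{i\le k}(1-\beta_i)^{-1}$. We realize the chain from a single Brownian motion $W$ started at $x_0\neq0$. Let $t_0=0$, let $t_k$ be the first exit time from $\Gamma_{k-1}D_{R_{k-1}}$ after $t_{k-1}$, and define $\rho_k\xi_k:=W_{t_k}/\Gamma_{k-1}$. Then $W_{t_k}=\Gamma_kx_k$, so the chain has the right law by Brownian scaling.

Write $|x|_\psi:=|x|/\psi(x/|x|)$, and set
\[
V_k:=\max_{t\le t_k}\log|W_t|_\psi,\qquad Y_k:=e^{V_k}/\Gamma_k\ge|x_k|_\psi\ge c .
\]
We have $V_k\to\infty$. Otherwise both $\Gamma_k$ and $\rho_k$ would be bounded, whereas bounded $\rho_k$ forces $\Gamma_k\to\infty$.

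For $v>V_0$, let $\Theta_v$ be the direction of $W$ when $|W|_\psi$ first equals $e^v$, and let $\cG_v$ be the $\sigma$-field of $W$ up to that time. Put $f_v:=R_{k-1}/\psi$ for $v\in(V_{k-1},V_k]$. The function $f_v$ is $\cG_v$-measurable and non-decreasing in $v$. Since $W$ stays in $\Gamma_{k-1}\ovl{D_{R_{k-1}}}$ during $[t_{k-1},t_k]$,
\begin{equation}\label{inside}
e^v/\Gamma_{k-1}\le f_v(\Theta_v)\qquad\text{for }v\in(V_{k-1},V_k].
\end{equation}
Let $Y_k^-:=e^{V_k}/\Gamma_{k-1}$. Integrating \eqref{inside} gives $Y_k^--Y_{k-1}\le\int_{V_{k-1}}^{V_k}f_v(\Theta_v)dv$. On the other hand,
\[
Y_k^--Y_k=\beta_kY_k^-\ge\beta_k\rho_k/\psi(\xi_k)=\beta_k\lambda_ku_k .
\]
Summing over $k$, we obtain
\begin{equation}\label{path}
\sum\beta_k\lambda_ku_k\le Y_0+\int_{V_0}^{V_K}f_v(\Theta_v)\,dv .
\end{equation}

By \eqref{inside}, $Y_k\le\max\{Y_{k-1},\|R_{k-1}/\psi\|_\infty\}$. So \eqref{ap1} gives $|\log Y_k|\le C\log K$ for $k\le K$. Now
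\[
V_k-V_{k-1}=\beta_k+O(\beta_k^2)+\log Y_k-\log Y_{k-1}.
\]
Summation by parts, with \eqref{beta1} and \eqref{beta2}, shows that $V_K=O(K/\lambda_K)$ and
\begin{equation}\label{clock}
\int_{V_0}^{V_K}\pi(f_v)\,dv=\sum\lambda_{k-1}(V_k-V_{k-1})\le\sum\beta_k\lambda_k+o(K)=O(K).
\end{equation}

\emph{Step 2: equidistribution.} We claim that almost surely
\begin{equation}\label{equi}
\int_{V_0}^{V_K}f_v(\Theta_v)\,dv\le\int_{V_0}^{V_K}\pi(f_v)\,dv+o(K).
\end{equation}
Fix $\delta,\iota>0$. Given $\cG_v$, the variable $\Theta_{v+s}$ is the exit direction from $D_\psi$ starting at a point of $e^{-s}\partial D_\psi$. By Harnack's inequality, its law is at most $C_\delta\pi$ if $s\ge\delta$. It is at most $(1+\iota)\pi$ if $s\ge L\delta$, for a large enough integer $L$.

Put $v_i:=V_0+i\delta$ and $\phi_i:=f_{v_i}$. For $i>L$ and $v\in J_i:=(v_i,v_{i+1}]$, write
\[
f_v=\phi_{i-L}+(\phi_{i-1}-\phi_{i-L})+(f_v-\phi_{i-1}).
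\]
All three terms are non-negative, and the omitted intervals contribute $O(1)$ to \eqref{equi}. Each bump occurs in the third term for a set of $v$ of length at most $2\delta$. By \eqref{ap1}, that term contributes at most $C\delta K$, with $C$ independent of $\delta$.

Let $I_i$ and $I_i'$ be the integrals over $J_i$ of the first two terms, evaluated at $\Theta_v$. Both are $\cG_{v_{i+1}}$-measurable, and
\[
\E[I_i\,|\,\cG_{v_{i-L}}]\le(1+\iota)\delta\,\pi(\phi_{i-L}),\qquad
\E[I_i'\,|\,\cG_{v_{i-1}}]\le C_\delta\,\pi(\phi_{i-1}-\phi_{i-L}).
\]
Sum over the $i>L$ with $v_i<V_K$. The first bounds add up to at most $(1+\iota)\int_{V_0}^{V_K}\pi(f_v)dv$. The second ones telescope to at most $C_\delta L\lambda_K=o(K)$.

The centered $I_i$ are martingale differences along residue classes modulo $L+1$, and the centered $I'_i$ along those modulo $2$. For the indices considered, their conditional second moments are at most $C_\delta\|R_K\|_2^2$. By \eqref{ap3} and \eqref{ap1}, the brackets are of order at most
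\[
(V_K-V_0+1)\|R_K\|_2^2=O(K^2\lambda_K^{1-n})=O(K^{2-c}).
\]
So the martingales are $o(K)$ by \eqref{slln}. Letting $\delta,\iota\to0$ and using \eqref{clock} proves \eqref{equi}.

\emph{Step 3.} Together, \eqref{path}, \eqref{clock} and \eqref{equi} give $\sum\beta_k\lambda_k(u_k-1)\le o(K)$. Since $\beta_k\lambda_ku_k=\alpha(\xi_k)/\psi(\xi_k)\ge c$, we get $cK\le\lambda_K\sum\beta_k+o(K)$. Then \eqref{beta1} with small $\iota$ yields $K=O(\lambda_K^n)$.
\end{proof}

\subsection{Convergence of the shape}

\begin{proof}[Proof of Theorem \ref{thm4}(b) and (c)]
Put $\varphi:=\alpha\psi^{n-j-2}$. Then $\int\varphi\psi^2d\theta=1$ and $\lambda_k=\int\varphi\psi R_k\,d\theta$. Since $\eta_k\to0$, we have $\lambda_k-\lambda_{k-1}=(1+o(1))w_k(\varphi\psi)(\xi_k)$. Therefore
\begin{equation}\label{lam2}
\lambda_K^2=2\sum w_k(\varphi\psi)(\xi_k)\lambda_k+o(\lambda_K^2).
\end{equation}
The error in \eqref{ap4} is $o(\lambda_K^2)$, because $K=O(\lambda_K^n)$. Subtracting \eqref{lam2} from \eqref{ap4} gives
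\[
\int\varphi\,(R_K-\lambda_K\psi)^2d\theta\le2\sum w_k(\varphi\psi)(\xi_k)\lambda_k(u_k-1)+o(\lambda_K^2).
\]
By the definitions, $\omega_nw_k(\varphi\psi)(\xi_k)=\beta_k(\lambda_ku_k)^{j+1-n}$. Hence
\begin{equation}\label{final}
\frac{\omega_n}2\int\varphi\,(R_K-\lambda_K\psi)^2d\theta+S_K\le\sum\lambda_k^{j+1-n}\beta_k\lambda_k(u_k-1)+o(\lambda_K^2),
\end{equation}
where
\[
S_K:=\sum\beta_k\lambda_k^{j+2-n}(u_k-1)(1-u_k^{j+1-n}).
\]
Every term of $S_K$ is non-negative, since $j+1\le n$. For the same reason, the weights $\lambda_k^{j+1-n}$ are non-increasing. Summation by parts and Proposition \ref{heights} thus bound the right side of \eqref{final} by $o(\lambda_K^2)$. We conclude that
\[
\|R_K/\lambda_K-\psi\|_2\to0,\qquad S_K=o(\lambda_K^2).
\]

It remains to show that $K\sim Leb(\psi)\lambda_K^n$. Suppose first that $j+1<n$. If $|u_k-1|>\iota$, the $k$-th term of $S_K$ is at least $c_\iota\lambda_K^{2-n}\max\{1,u_k^{1-n}\}$. It follows that $\sum|1-u_k^{1-n}|=o(\lambda_K^n)$, and so
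\[
K=\omega_n\sum w_k\psi(\xi_k)^{n-1}\lambda_k^{n-1}+o(\lambda_K^n).
\]
Moreover, $\sum w_k\psi(\xi_k)^{n-1}\sim\int\psi^{n-1}R_K\,d\theta\sim\lambda_K\|\psi\|_n^n$. Summation by parts gives $K\sim\omega_n\|\psi\|_n^n\lambda_K^n/n$, as required.

In the remaining case $n=2$, $j=1$, we have $K=\omega_2\sum w_k\rho_k$. By \eqref{ap4}, for every $\varphi'\in C_+$,
\[
\liminf_{K\to\infty}\ 2\lambda_K^{-2}\sum w_k\varphi'(\xi_k)\rho_k\ge\int\varphi'\psi^2d\theta .
\]
For $\varphi'=\varphi$ the $\limsup$ is at most the right side, by \eqref{lam2} and our bound on the right side of \eqref{final}. Writing $\varphi=\iota+(\varphi-\iota)$ with $0<\iota<\min\varphi$, we deduce convergence to the right side for constant $\varphi'$. This is the claim.

Thus $K^{-1/n}R_K\to\psi^\circ$ in $L^2$. The argument applies to any $\psi\in C_+$ with the property in (c), so $\psi^\circ$ is unique.
\end{proof}

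\begin{proof}[Proof of Theorem \ref{thm4}(a)]
Write $\E_{k-1}$ for conditioning on $\cF_{k-1}$ and put $h_k:=\E_{k-1}\rho_k^{n-1}$. This sequence is non-decreasing, and $w_k=1\wedge(\omega_nh_k)^{-1}$.

If $\rho_k>s$, the Brownian path first meets the sphere of radius $s$ in a direction where $R_{k-1}\ge s$. That direction is uniform. So $\rho_k$ is conditionally dominated in law by $R_{k-1}(\Theta)$ with $\Theta$ uniform, and $\E_{k-1}\rho_k\le m_{k-1}$. Now apply the same observation successively at the radii $2^lm_{k-1}$, $l\le i$. Each hitting direction has bounded density given the previous ones, so by Markov's inequality
\[
\P\big(\rho_k>2^im_{k-1}\,|\,\cF_{k-1}\big)\le\prod_{l=1}^iC2^{-l}.
\]
Thus all conditional moments of $\rho_k/m_{k-1}$ are bounded. In particular $w_k\ge cm_{k-1}^{1-n}$, and $m_k\to\infty$.

The martingale $\sum w_k(\rho_k-\E_{k-1}\rho_k)$ has bracket $O(m_K^3)$, so it is $o(m_K^2)$ by \eqref{slln}. Since $2\sum w_km_{k-1}\le m_K^2$, inequality \eqref{en1} gives
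\[
\|R_K-m_K\|_2^2+2\sum w_k(m_{k-1}-\E_{k-1}\rho_k)=o(m_K^2),
\]
with all terms non-negative. Hence $R_K/m_K\to1$ in $L^2$.

The domination and the moment bounds now give $\limsup h_k/m_k^{n-1}\le1$. Conversely, suppose that $h_K^{1/(n-1)}\le(1-2\iota)m_K$. Then $\E_{k-1}\rho_k\le(1-2\iota)m_K$ for all $k\le K$. So the steps with $m_{k-1}\ge(1-\iota)m_K$ contribute at least $\iota m_K(\iota m_K-1)$ to the last sum, which is impossible for large $K$. Therefore $h_k\sim m_k^{n-1}$ and $m_k^n-m_{k-1}^n\to n/\omega_n$. So $K^{-1/n}m_K$ tends to the radius of the ball of unit volume.
\end{proof}

\appendix
\section{}

As for internal DLA \cite{LP}, the limit shape comes from an obstacle problem.

\begin{lem}\label{exist}
For each Lipschitz $\alpha\in C_+$ there is a Lipschitz $\psi\in C_+$ such that Brownian motion from the origin exits $D_\psi$ in a direction with density proportional to $\alpha\psi^{n-1}$.
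\end{lem}

\begin{proof}
Put $q(x):=\alpha(x/|x|)/(\omega_n|x|)$. Consider the non-negative, locally integrable functions $u$ on $\R^n$ that are continuous off the origin and satisfy $\Delta u\le q-\delta_0$. This class contains a compactly supported radial function, given by $\omega_n\rho^{n-1}u'(\rho)=-(1-\rho^{n-1}\min\alpha/(n-1))_+$. By the classical theory of the obstacle problem \cite[Chapter 1]{Fri}, the class has a least element $u$, and
\begin{equation}\label{obst}
\Delta u=q\mathbf 1_\Omega-\delta_0,\qquad\Omega:=\{u>0\}.
\end{equation}
The singularities at the origin play no role here, since $u\to\infty$ there. The set $\Omega$ is open and bounded, and it contains the origin.

Let $Q$ be orthogonal and let $c>0$ satisfy $c^{n-1}\alpha\circ Q\le\alpha$. Then $c^{n-2}u(cQx)$ belongs to the class, so it dominates $u$. Hence $cQ\Omega\subset\Omega$. Taking $Q=I$ shows that $\Omega$ is star-shaped, with some radial function $\psi$. Next take the rotation $Q$ that carries $\theta$ to $\theta'$ in their plane. It moves no point of $\bS$ by more than $|\theta-\theta'|$, so $\psi(\theta')\ge e^{-C|\theta-\theta'|}\psi(\theta)$. Thus $\psi$ is Lipschitz and $\Omega=D_\psi$.

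Let $h$ be harmonic near $\ovl\Omega$. Then so is $x\cdot\nabla h+(n-1)h$. Testing \eqref{obst} against this function and integrating along rays gives
\[
\int h(\psi(\theta)\theta)\,\alpha(\theta)\psi(\theta)^{n-1}d\theta=(n-1)h(0).
\]
The Lipschitz domain $\Omega$ is regular for the Dirichlet problem. Each solution $h$ with continuous boundary values is the uniform limit of $h(c\,\cdot)$ as $c\uparrow1$. So the identity holds for all such $h$, and it identifies the exit law.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} T. Alazard and H. Koch. The Hele-Shaw semi-flow. arXiv:2312.13678.

\bibitem{Be} M. Bena\"im. Dynamics of stochastic approximation algorithms. In \emph{S\'eminaire de Probabilit\'es XXXIII}, Lecture Notes in Math. 1709, 1--68. Springer, 1999.

\bibitem{BNPS} A. Bou-Rabee, T.-M. Nguyen, Y. Peres and A. Singh. Limit shapes for centrally excited walks. arXiv:2610.10162.

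\bibitem{DGHS} A. Dembo, P. Groisman, R. Huang and V. Sidoravicius. Averaging principle and shape theorem for a growth model with memory. \emph{Comm. Pure Appl. Math.} 74 (2021). arXiv:1812.00726.

\bibitem{DY1} A. Dembo and K. Yang. A flow-type scaling limit for random growth with memory. arXiv:2310.17572.

\bibitem{DY2} A. Dembo and K. Yang. KPZ-type equation from growth driven by a non-Markovian diffusion. 2025.

\bibitem{Fr} D. A. Freedman. On tail probabilities for martingales. \emph{Ann. Probab.} 3 (1975), 100--118.

\bibitem{Fri} A. Friedman. \emph{Variational Principles and Free-Boundary Problems}. Wiley, 1982.

\bibitem{Kh} R. Z. Khasminskii. On the principle of averaging the It\^o's stochastic differential equations. \emph{Kybernetika} 4 (1968), 260--279.

\bibitem{LBG} G. F. Lawler, M. Bramson and D. Griffeath. Internal diffusion limited aggregation. \emph{Ann. Probab.} 20 (1992), 2117--2140.

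\bibitem{LP} L. Levine and Y. Peres. Scaling limits for internal aggregation models with multiple sources. \emph{J. Anal. Math.} 111 (2010), 151--219.

\bibitem{LS} A. L\'opez Garc\'ia and E. B. Saff. Asymptotics of greedy energy points. \emph{Math. Comp.} 79 (2010), 2287--2316.

\bibitem{NST} J. Norris, V. Silvestri and A. Turner. Stability of regularized Hastings--Levitov aggregation in the subcritical regime. arXiv:2105.09185.

\end{thebibliography}

\end{document}
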